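\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mb}{\partial_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\pres}{\langle\mc S\mid\mc R\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\diam}{diam}

\title[Sigma-compact Morse boundaries: short proofs]{Short proofs of Zbinden's theorems on sigma-compact Morse boundaries of small-cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
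Zbinden showed that the Morse boundary of an infinitely presented $C'(1/6)$--group may or may not be $\sigma$-compact, that in the $\sigma$-compact case Morse rays may or may not all be strongly contracting, and that a condition on the relators, the IPSC, decides $\sigma$-compactness. We give short proofs of these results. The three kinds of example are provided by the relators $(a^mb^m)^m$, $(a^mb^m)^7$ and $(a^mb^{m^2})^7$. The characterisation follows from concatenating halves of words whose lengths at least double at each step.
\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group $G$ records the geodesic rays that behave like rays in a hyperbolic space. It is due to Charney and Sultan \cite{CS15} in the CAT(0) setting and to Cordes \cite{Cor17} in general. Charney, Cordes and Sisto \cite{CCS23} predicted that it fails to be $\sigma$-compact for some small-cancellation groups. Zbinden \cite{Zbi26} confirmed this, and found two further kinds of behaviour among infinitely presented $C'(1/6)$--groups.

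We give a simpler proof of the main theorem of \cite{Zbi26}, which asserts that groups with each of the three properties below exist. Our examples are
\[
G_1=\langle a,b\mid (a^mb^m)^m,\ m\geq 7\rangle,\qquad
G_2=\langle a,b\mid (a^mb^m)^7,\ m\geq 7\rangle,
\]
\[
G_3=\langle a,b\mid (a^mb^{m^2})^7,\ m\geq 7\rangle .
\]

\begin{thmintro}\label{thm:main}
These three presentations satisfy the $C'(1/6)$ condition, and none of the three groups is finitely presentable. With respect to the generating set $\{a,b\}$, the following hold.
\begin{enumerate}
\item $\mb G_1$ is not $\sigma$-compact.
\item In $G_2$, all Morse geodesics are strongly contracting.
\item $\mb G_3$ is $\sigma$-compact, but some Morse ray in $G_3$ is not strongly contracting.
\end{enumerate}
\end{thmintro}

In \cite{Zbi26}, the examples for (2) and (3) come from an iterated substitution, and their pieces are controlled by an induction on how the substituted words can overlap. Here a single observation serves for all three groups: a complete power of $a$ or $b$ identifies the relator it comes from. The relators $(a^mb^m)^7$ are those used by Thomas and Velickovic \cite{TV00} in their work on asymptotic cones.

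We also reprove the second theorem of \cite{Zbi26}, which involves the increasing partial small-cancellation condition (IPSC) recalled in Definition~\ref{def:ipsc}.

\begin{thmintro}\label{thm:main2}
A finitely generated $C'(1/6)$--group $G=\pres$ satisfies the IPSC if and only if $\mb G$ is not $\sigma$-compact.
\end{thmintro}

The difficulty in Theorem~\ref{thm:main2} is to build one Morse ray out of infinitely many given words. In \cite{Zbi26} the IPSC is first upgraded to a ``strong IPSC''. The words are then joined by separators cut from an auxiliary relator, with a case analysis of the letters at each junction. We need none of these steps. The two halves of a reduced word, read outwards from its middle, begin with different letters, so one of them can always be appended without cancellation. If the lengths at least double at each step, a relator overlaps the resulting ray by at most three times what it is allowed to overlap a single word. This is Lemma~\ref{lem:glue}.

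Like \cite{Zbi26}, we use the description of Morse and strongly contracting geodesics by Arzhantseva, Cashen, Gruber and Hume \cite{ACGH17,ACGH19}. We assume no result of \cite{Zbi26}, but we keep several of its ideas: the diagonal argument, the geodesic criterion of Lemma~\ref{lem:geodesic}, the proof of Lemma~\ref{lem:to-ipsc}, and the principle behind (2) and (3) that a long subword of a relator should contain a definite fraction of some long relator.

Later work has connected $\sigma$-compactness with the Morse local-to-global property, first for $C'(1/9)$--groups \cite{HSZ24} and then for all finitely generated groups \cite{AZ26}. The latter paper extends the IPSC to arbitrary groups and proves a concatenation lemma for Morse geodesics \cite[Lemma~1.4]{AZ26}. That lemma is much more general than Lemma~\ref{lem:glue}, and rests on a study of concatenations of quasi-geodesics. We do not use it.

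\subsection*{Outline}
Section~\ref{sec:prelim} states the results we quote and translates them into statements about words. Section~\ref{sec:non-sigma} proves Theorem~\ref{thm:main2}, checks the three presentations, and treats $G_1$. Sections~\ref{sec:strong} and~\ref{sec:intermediate} treat $G_2$ and $G_3$. The proof of Theorem~\ref{thm:main} is independent of Theorem~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation and Conventions:} Throughout, $\N=\{1,2,\dots\}$, the set $\mc S$ is finite, $\mc R$ is a set of non-empty cyclically reduced words over $\mc S^{\pm1}$, and $X$ is the Cayley graph of $G=\pres$. Words may be infinite. Geodesics in $X$ are edge paths, and we identify them with their labels.

A \emph{relator} is a cyclic shift of an element of $\mc R\cup\mc R^{-1}$. A \emph{common subword} of a word $w$ and a relator $r$ is a subword of $w$ that also occurs in a cyclic shift of $r$ or $r^{-1}$. We write $\abs{w\cap r}$ for the greatest length of a common subword, and put
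\[
\delta_w(r)=\frac{\abs{w\cap r}}{\abs r}.
\]
This number does not change when $w$ is inverted, and does not increase when $w$ is replaced by a subword. If $w$ is a geodesic, then $\delta_w(r)\leq 1/2$.

\subsection{Small-cancellation}

A \emph{piece} is a common prefix of two relators that are distinct as words. The presentation is $C'(1/6)$ if $\abs p<\abs r/6$ whenever a piece $p$ is a subword of a relator $r$. This is the classical definition, also used in \cite{Zbi26}, and it allows relators to be proper powers. From now on $G=\pres$ is a $C'(1/6)$--group.

\begin{lem}[Greendlinger's lemma, {\cite[Theorem V.4.5]{LS77}}]\label{lem:greendlinger}
Let $u$ be a non-empty cyclically reduced word that is trivial in $G$. Then $u$ is a relator, or the cyclic word $u$ contains two disjoint subwords each forming more than $5/6$ of a relator, or it contains three disjoint subwords each forming more than half of a relator.
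\end{lem}

\begin{lem}[{\cite[Lemma 2.15]{GS18}}]\label{lem:convex}
A closed path in $X$ labelled by a relator is an isometrically embedded cycle with convex image.
\end{lem}

We call these cycles \emph{relator cycles}. By convexity, a geodesic $w$ that meets a relator cycle does so in an arc, and the longest such arc over all cycles labelled by $r$ has length $\abs{w\cap r}$.

The next criterion is proved in \cite{Zbi26} using Strebel's classification of bigons. Greendlinger's lemma is enough.

\begin{lem}\label{lem:geodesic}
A reduced word $w$ with $\delta_w(r)\leq 1/3$ for all relators $r$ is a geodesic.
\end{lem}

\begin{proof}
The hypothesis passes to subwords. Suppose that $w$ is a shortest counterexample, and let $v$ be a geodesic with the same endpoints. Then $u=wv^{-1}$ is cyclically reduced, since deleting a cancelling pair of letters would give a shorter counterexample. It is not a relator, since otherwise $\abs u=\abs w+\abs v\leq\abs u/3+\abs u/2$.

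The two ends of $w$ mark at most two \emph{corners} on the cyclic word $u$. A subword of $u$ that crosses no corner lies in $w$ or in $v^{-1}$, so it forms at most half of any relator. A subword that crosses exactly one corner splits into two such parts, at least one of which lies in $w$, so it forms at most $1/3+1/2=5/6$ of any relator. The remaining alternatives of Lemma~\ref{lem:greendlinger} therefore need four and three corners respectively, a contradiction.
\end{proof}

\subsection{Contraction and the Morse boundary}

A geodesic is \emph{$M$-Morse} if each $(k,c)$--quasi-geodesic with endpoints on it stays within distance $M(k,c)$ of it. A set of geodesics is \emph{uniformly Morse} if one gauge $M$ works for all its members.

Let $Y$ be a closed subset of a proper geodesic space, with closest point projection $\pi$, and let $\rho$ be a non-decreasing function. Then $Y$ is \emph{$\rho$-contracting} if
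\[
d(x,x')\leq d(x,Y)\quad\Longrightarrow\quad\diam\bigl(\pi(x)\cup\pi(x')\bigr)\leq\rho(d(x,Y)).
\]
It is \emph{strongly contracting} if this holds for a constant $\rho$.

\begin{thm}[Arzhantseva--Cashen--Gruber--Hume]\label{thm:acgh}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A geodesic $w$ in $X$ is strongly contracting if and only if $\sup_r\abs{w\cap r}<\infty$.
\item For every non-decreasing sublinear function $\rho\geq0$ there is a gauge $M$ with the following property. If $w$ is a geodesic and $C\cap w$ is $\rho$-contracting in $C$ for every relator cycle $C$ meeting $w$, then $w$ is $M$-Morse.
\end{enumerate}
\end{thm}

Part (i) is \cite[Corollary 4.14]{ACGH19}. Part (ii) is \cite[Theorem 4.1]{ACGH19} followed by \cite[Theorem 1.4]{ACGH17}; both statements include the required control of the parameters.

\begin{defn}
A set $W$ of words is \emph{thin} if for every $\eps>0$ there is $T$ such that $\delta_w(r)<\eps$ for all $w\in W$ and all relators $r$ with $\abs r\geq T$.
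\end{defn}

The following uniform version of \cite[Corollary 4.14]{ACGH19} also appears in \cite[Section 2]{Zbi26}, from which the first half of the proof is taken.

\begin{lem}\label{lem:thin}
A set $W$ of geodesics is uniformly Morse if and only if it is thin. In particular, a geodesic $w$ is Morse if and only if $\delta_w(r)\to0$ as $\abs r\to\infty$.
\end{lem}

\begin{proof}
If $W$ is thin, then $\rho(t)=\max\{\abs{w\cap r}: w\in W,\ \abs r\leq t\}$ is sublinear, where $\max\emptyset=0$. Let a relator cycle $C$ meet $w\in W$ in the arc $A$. Let $x\in C$ and $s=d(x,A)$. If $s<\abs C/8$, the closed $s$-ball about $x$ in $C$ misses the midpoint of the complementary arc, which is at distance at least $\abs C/4$ from $A$. The ball then projects to a single point. If $s\geq\abs C/8$, its projection has diameter at most $\abs A\leq\rho(8s)$. Now apply Theorem~\ref{thm:acgh}(ii) to $s\mapsto\rho(8s)$.

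Conversely, let $w$ be $M$-Morse with $\delta_w(r)\geq1/k$. It suffices to bound $\abs r$ in terms of $k$ and $D=M(k,0)$. Some relator cycle labelled by $r$ meets $w$ in an arc $A$ with $\abs A\geq\abs r/k$. By Lemma~\ref{lem:convex}, the complementary arc $B$ is a $(k,0)$--quasi-geodesic, so it stays within $D$ of $w$. The midpoint $z$ of $A$ cuts $w$ in two. As $B$ is connected, one of its points is within $D$ of both parts, and hence within $2D$ of $z$. But $d(z,B)=\abs A/2$, so $\abs r\leq k\abs A\leq4kD$.
\end{proof}

We need only one standard fact about the topology of $\mb G$.

\begin{lem}\label{lem:sigma}
The boundary $\mb G$ is $\sigma$-compact if and only if the set of Morse rays in $X$ is a countable union of uniformly Morse sets.
\end{lem}

Indeed, the $M$-Morse rays from the identity define a \emph{stratum} of $\mb G$. Every compact set lies in a stratum \cite[Lemma 4.1]{CD19}, and every stratum lies in a compact set (\cite[Proposition 3.12]{Cor17}, with \cite{CSZ24}). Moreover, all rays from the identity that represent points of a given stratum are uniformly Morse \cite[Section 2]{Cor17}. See also \cite[Lemma 2.7]{HSZ24}.

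\section{Non-sigma-compact Morse boundaries}\label{sec:non-sigma}

We first restate non-$\sigma$-compactness as the existence of certain rays. We then deduce Theorem~\ref{thm:main2} from a gluing lemma, and finish with the group $G_1$.

\subsection{Escaping rays}

\begin{defn}
A word $w$ \emph{escapes} a sequence $(n_i)_{i\in\N}$ of positive integers if, for infinitely many $i$, some relator $r$ satisfies $\abs r\geq n_i$ and $\delta_w(r)\geq1/i$.
\end{defn}

\begin{lem}\label{lem:escape}
The boundary $\mb G$ is non-$\sigma$-compact if and only if every sequence $(n_i)$ is escaped by some Morse ray.
\end{lem}

\begin{proof}
If $\mb G$ is $\sigma$-compact, then by Lemmas~\ref{lem:thin} and~\ref{lem:sigma} the Morse rays are covered by thin sets $W_1,W_2,\dots$. Choose $n_i$ so that $\delta_w(r)<1/i$ whenever $w\in W_1\cup\dots\cup W_i$ and $\abs r\geq n_i$. No Morse ray escapes $(n_i)$.

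Conversely, if no Morse ray escapes $(n_i)$, then each Morse ray lies in one of the sets
\[
W_K=\{\text{geodesic rays } w : \delta_w(r)<1/i\text{ whenever } i\geq K\text{ and }\abs r\geq n_i\},\qquad K\in\N.
\]
These sets are thin, so $\mb G$ is $\sigma$-compact by the same two lemmas.
\end{proof}

\subsection{The characterisation}

A function $f\colon\N\to[6,\infty)$ is \emph{viable} if it is non-decreasing and unbounded. We call a reduced word $x$ \emph{$f$-small} if $\delta_x(r)<1/f(\abs r)$ for every relator $r$. In the language of \cite{Zbi26}, this says that the pair $(x,\mc R)$ satisfies the $C'(1/f)$ condition.

\begin{defn}[IPSC, \cite{Zbi26}]\label{def:ipsc}
The group $G=\pres$ satisfies the \emph{IPSC} if each sequence $(n_i)$ of positive integers admits a viable $f$ such that, for infinitely many $i$, some relator $r$ with $\abs r\geq n_i$ has an $f$-small prefix $x$ with $\abs x\geq\abs r/i$.
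\end{defn}

Theorem~\ref{thm:main2} is the combination of Lemmas~\ref{lem:to-ipsc} and~\ref{lem:from-ipsc}. The first cuts words out of a ray, and the second glues words into a ray.

\begin{lem}\label{lem:to-ipsc}
If $\mb G$ is not $\sigma$-compact, then $G$ satisfies the IPSC.
\end{lem}

\begin{proof}
Let $(n_i)$ be given. Enlarging its terms, we may assume that $n_i\geq i$. By Lemma~\ref{lem:escape}, some Morse ray $w$ escapes $(n_i)$. The function
\[
\eps(t)=\frac1t+\sup_{\abs r\geq t}\delta_w(r)
\]
decreases to $0$ by Lemma~\ref{lem:thin}, so $f=\max\{6,1/\eps\}$ is viable. Fix $T$ with $\eps(T)\leq1/6$. For infinitely many $i\geq T$, some subword $x$ of $w$ is a prefix of a relator $r$ with $\abs r\geq n_i$ and $\abs x\geq\abs r/i$. We check that $x$ is $f$-small.

Every relator $r'$ satisfies $\delta_x(r')\leq\delta_w(r')<\eps(\abs{r'})$. If $\abs{r'}\geq T$, this gives $\delta_x(r')<1/6$. If $\abs{r'}<T$, then $\abs{r'}<\abs r$, so common subwords of $x$ and $r'$ are pieces, and again $\delta_x(r')<1/6$. Hence $\delta_x(r')<\min\{1/6,\eps(\abs{r'})\}=1/f(\abs{r'})$.
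\end{proof}

\begin{lem}[Gluing]\label{lem:glue}
Let $f$ be viable and let $x_1,x_2,\dots$ be finite $f$-small words with $\abs{x_j}\to\infty$. Then there is a Morse geodesic ray that, for infinitely many $j$, contains a subword of $x_j$ or $x_j^{-1}$ of length at least $\abs{x_j}/3$.
\end{lem}

\begin{proof}
Put $\ell_j=\lfloor\abs{x_j}/2\rfloor$. After passing to a subsequence, we have
\[
\ell_1\geq1,\qquad f(\ell_1)\geq9,\qquad \ell_{j+1}\geq2\ell_j\quad\text{for all }j.
\]
In particular $\ell_j\geq\abs{x_j}/3$. Let $u_jv_j$ be the prefix of $x_j$ with $\abs{u_j}=\abs{v_j}=\ell_j$. Since it is reduced, $u_j^{-1}$ and $v_j$ begin with different letters. We can therefore choose \emph{blocks} $y_j\in\{u_j^{-1},v_j\}$, one after another, so that
\[
w=y_1y_2y_3\cdots
\]
is reduced. It remains to show that $w$ is a Morse geodesic.

Let $p$ be a common subword of $w$ and a relator $r$ of length $t$. Each block is $f$-small, so it contributes fewer than $t/f(t)$ letters to $p$.

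\textbf{Case 1:} $p$ meets at most two blocks. Then $\abs p<2t/f(t)\leq t/3$.

\textbf{Case 2:} $p$ meets at least three blocks, the last being $y_{k+1}$. Then $p$ contains $y_k$, so $\ell_k<t/f(t)$. In particular $t>\ell_1$, and so $f(t)\geq9$. As $\ell_1+\dots+\ell_k<2\ell_k$, we get
\[
\abs p<2\ell_k+\frac{t}{f(t)}<\frac{3t}{f(t)}\leq\frac t3 .
\]

Thus $\delta_w(r)\leq\min\{1/3,\,3/f(\abs r)\}$ for all $r$. The ray $w$ is a geodesic by Lemma~\ref{lem:geodesic}, and it is Morse by Lemma~\ref{lem:thin}.
\end{proof}

\begin{lem}\label{lem:from-ipsc}
If $G$ satisfies the IPSC, then $\mb G$ is not $\sigma$-compact.
\end{lem}

\begin{proof}
Given $(n_i)$, apply the IPSC to the sequence $\max\{n_{3i},i^2\}$. We obtain a viable $f$ and, for infinitely many $i$, a relator $r_i$ with $\abs{r_i}\geq n_{3i}$ and an $f$-small prefix $x_i$ of length at least $\abs{r_i}/i\geq i$. Lemma~\ref{lem:glue} yields a Morse ray $w$ with $\delta_w(r_i)\geq1/(3i)$ for infinitely many $i$. This ray escapes $(n_i)$, and Lemma~\ref{lem:escape} applies.
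\end{proof}

\subsection{The three presentations and the group $G_1$}

The defining relators of $G_1$, $G_2$ and $G_3$ have the form
\[
r_m=(a^mb^{e_m})^{q_m},\qquad m\geq7,
\]
where $(e_m,q_m)$ is $(m,m)$, $(m,7)$ and $(m^2,7)$ respectively. A \emph{syllable} of a word is a maximal run of one letter. It is \emph{inner} if it is neither the first nor the last syllable. An inner syllable of a subword is a whole syllable of the ambient word. In particular, if $p$ is a subword of a cyclic shift of $r_m^{\pm1}$, then every inner syllable of $p$ is $a^{\pm m}$ or $b^{\pm e_m}$.

\begin{lem}\label{lem:presentations}
The three presentations are $C'(1/6)$, and the groups are not finitely presentable.
\end{lem}

\begin{proof}
Suppose that a prefix $p$ of a cyclic shift $r$ of $r_m^{\pm1}$ has an inner syllable. That syllable determines $m$ and the sign. Its position in $p$ then determines the word $r$, because $r_m$ is a power of $a^mb^{e_m}$. So $p$ is not a piece. Hence pieces have at most two syllables, and a piece occurring in a cyclic shift of $r_m^{\pm1}$ has length at most $m+e_m\leq\abs{r_m}/7$.

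If one of the groups were finitely presentable, it would be defined by $r_7,\dots,r_N$ for some $N$. By Lemma~\ref{lem:greendlinger} for that presentation, the cyclic word $r_{N+1}$ would contain more than half of a shorter relator. This subword would be a piece, which is impossible.
\end{proof}

\begin{prop}\label{prop:g1}
The Morse boundary of $G_1$ is not $\sigma$-compact.
\end{prop}

\begin{proof}
Here $r_m=(a^mb^m)^m$. Given $(n_i)$, choose integers $m_7<m_8<\cdots$ such that $m_i\geq n_i$ and $i$ divides $m_i$. Let
\[
w=\prod_{i\geq7}(a^{m_i}b^{m_i})^{m_i/i}.
\]
The factor with index $i$ is the prefix of $r_{m_i}$ of length $\abs{r_{m_i}}/i$.

Consider a common subword of $w$ and $r_m$. Its first and last syllables have total length at most $2m=\abs{r_m}/m$. Its inner syllables are syllables of $w$ of length $m$. These exist only if $m=m_i$ for some $i$, and then they lie in the factor with index $i$. Therefore
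\[
\frac1i\leq\delta_w(r_{m_i})\leq\frac1i+\frac1{m_i},\qquad\text{and}\qquad \delta_w(r_m)\leq\frac1m\quad\text{for all other }m .
\]
So $\delta_w(r_m)$ is at most $2/7$ and tends to $0$. By Lemmas~\ref{lem:geodesic} and~\ref{lem:thin}, $w$ is a Morse geodesic ray. It escapes $(n_i)$ by the lower bound, and Lemma~\ref{lem:escape} applies.
\end{proof}

\section{All Morse geodesics strongly contracting}\label{sec:strong}

In $G_2$ and $G_3$, each $b$-syllable is a definite fraction of its relator. Morse geodesics must therefore avoid long powers of $b$, and this limits their overlap with every relator.

\begin{lem}\label{lem:avoid}
Let $G$ be $G_2$ or $G_3$.
\begin{enumerate}[label=(\roman*)]
\item For every Morse geodesic $w$ there is $N$ such that $w$ contains neither $b^N$ nor $b^{-N}$.
\item If a word $w$ contains neither $b^N$ nor $b^{-N}$, and $m\geq N$, then every common subword of $w$ and $r_m$ has the form $(b^ia^jb^k)^{\pm1}$ with $0\leq i,k<N$ and $0\leq j\leq m$.
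\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, then $\delta_w(r_m)\geq e_m/(7(m+e_m))\geq1/14$ for all $m$, contrary to Lemma~\ref{lem:thin}. In (ii), the subword has no inner $b$-syllable, because $e_m\geq N$. Since its syllables alternate between powers of $a$ and powers of $b$, it has the stated form.
\end{proof}

\begin{prop}\label{prop:g2}
All Morse geodesics of $G_2$ are strongly contracting.
\end{prop}

\begin{proof}
Let $w$ be a Morse geodesic. As $r_m=(a^mb^m)^7$, the proof of Lemma~\ref{lem:avoid}(i) applies to $a$ as well as to $b$. So $w$ contains none of $a^{\pm N},b^{\pm N}$, for some $N$. By Lemma~\ref{lem:avoid}(ii), $\abs{w\cap r_m}<3N$ for all $m\geq N$. Hence $\abs{w\cap r_m}$ is bounded, and Theorem~\ref{thm:acgh}(i) applies.
\end{proof}

\section{Sigma-compactness without strong contraction}\label{sec:intermediate}

In $G_3$ the $a$-syllables are a vanishing fraction of their relators. Morse rays may now contain long powers of $a$, but these powers all obey the same sublinear bound.

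\begin{prop}\label{prop:g3}
The Morse boundary of $G_3$ is $\sigma$-compact. The word $aaa\cdots$ is a Morse geodesic ray that is not strongly contracting.
\end{prop}

\begin{proof}
Here $\abs{r_m}=7(m+m^2)$. Let $W_N$ be the set of geodesic rays that contain neither $b^N$ nor $b^{-N}$. By Lemma~\ref{lem:avoid}(i), these sets cover the Morse rays. By Lemma~\ref{lem:avoid}(ii), for $w\in W_N$ and $m\geq N$ we have $\abs{w\cap r_m}\leq3m$, and so $\delta_w(r_m)<1/m$. Each $W_N$ is therefore thin, and $\mb G_3$ is $\sigma$-compact by Lemmas~\ref{lem:thin} and~\ref{lem:sigma}.

For $w=aaa\cdots$ we have $\abs{w\cap r_m}=m$ and $\delta_w(r_m)=1/(7(m+1))$. So $w$ is a geodesic by Lemma~\ref{lem:geodesic} and is Morse by Lemma~\ref{lem:thin}. By Theorem~\ref{thm:acgh}(i), it is not strongly contracting.
\end{proof}

Lemma~\ref{lem:presentations} and Propositions~\ref{prop:g1}, \ref{prop:g2} and~\ref{prop:g3} together prove Theorem~\ref{thm:main}.

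\end{document}
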